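\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp threshold and kinetic equation for the dissipative condensation of a soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under weak diffusion, a dense Korteweg--de Vries soliton gas has been observed to become a soliton condensate and to gain solitons. We give a theory of both effects. For $N$ solitons and diffusion strength $\epsilon$, we prove that every initial density of states condenses on hydrodynamic scales when $N\epsilon\to\infty$, and that this threshold is sharp. The condensate and its number of solitons are explicit: a front between condensates with spectral edges $\lambda_\pm$ creates solitons at the rate $(\lambda_--\lambda_+)^3/\pi$, whatever $\epsilon$. The proof extends the limit of vanishing viscosity $\nu$ and dispersion $\delta$ from the known range $\delta=O(\nu^2)$ to $\delta=o(\nu)$. For the regime $N\epsilon\sim1$ we prove an exact closure identity. Under the usual assumptions of soliton gas theory, it yields a closed kinetic equation, valid at any density, with soliton creation and an $H$-theorem.
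\end{abstract}

\maketitle

The solitons that Zabusky and Kruskal found in the Korteweg--de Vries (KdV) equation \cite{ZK} were soon identified with the bound states of a Schr\"odinger operator whose spectrum does not change in time \cite{GGKM}. Zakharov used this invariance to write a kinetic equation for a rarefied soliton gas (SG) \cite{Zakharov}. El extended it to dense gases \cite{El}, and it is now understood as an instance of generalized hydrodynamics \cite{BDE}. The densest gas with a given spectral support is called a soliton condensate \cite{ElTovbis}. Under the integrable kinetic equation, a gas that is not a condensate never becomes one \cite{Congy}.

Dissipation changes this picture. In an electrical transmission line governed by the KdV--Burgers (KdVB) equation
\begin{equation}\label{kdvb}
u_t+6uu_x+u_{xxx}=\epsilon u_{xx},
\end{equation}
Fache {\it et al.} saw a random gas of 200 solitons relax to a condensate while about 25 new solitons appeared \cite{Fache}. They pointed out that existing hydrodynamic theories do not describe this process. Perturbation theory treats single solitons \cite{KM,KN}, and perturbed Whitham theory treats finitely many spectral bands \cite{FM,GP}. Recent work on locating solitons in a gas concerns the integrable case \cite{BCSR,Doyon}.

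A related question arises in the theory of conservation laws. On large scales, Eq.~(\ref{kdvb}) is the Hopf equation with a small viscosity $\nu$ and a small dispersion $\delta$. Schonbek proved strong convergence to a weak solution of the Hopf equation for $\delta=O(\nu^2)$ \cite{Schonbek}; see also Ref.~\cite{KL}. Perthame and Ryzhik showed that traveling waves converge in the wider range $\delta=o(\nu)$ \cite{PR}. The latest results on the Cauchy problem concern perturbations of one shock, with $\delta/\nu^2$ bounded \cite{Chen}. A weakly damped SG is not covered, since $\delta/\nu^2=\epsilon^{-2}$ is large and the initial data oscillate rapidly.

In this Letter, we prove that the condensation seen in Ref.~\cite{Fache} is universal, find its threshold, and count the solitons it creates (Theorem 1). We then prove an identity (Theorem 2) that closes the kinetic equation of a dissipative SG. Both theorems are proved in the Supplemental Material. The kinetic equation is a derivation and not a theorem: like its undamped counterpart, it assumes local equilibrium and the thermodynamic limit of finite-gap solutions.

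Let $L=\partial_x^2+u$. We write its positive eigenvalues as $z_k=\eta_k^2$, in decreasing order, and its normalized eigenfunctions as $\psi_k$. The initial condition is any $N$-soliton profile, $u=4\sum_{k=1}^N\eta_k\psi_k^2$ \cite{GGKM}, with $\eta_k\le\eta_*$ for a fixed $\eta_*$. The strength $\epsilon\in(0,1]$ may depend on $N$. We use the hydrodynamic variables $X=x/N$ and $T=t/N$. Following Refs.~\cite{Fache,BCSR}, the density of states (DOS) is built from the squared eigenfunctions. For intervals $A$ and $I$ we set
\begin{equation}\label{dos}
F_N(A\times I;T)=\frac1N\sum_{\eta_k\in A}\ \int_{x/N\in I}\psi_k^2(x,NT)\,\dd x .
\end{equation}
No ensemble average is taken.

Our only further assumption is that the initial gas has a DOS: the probability measures $F_N(\cdot\,;0)$ converge weakly to a probability measure $f_0(\eta,X)\,\dd\eta\,\dd X$. Let $U$ be the entropy solution of
\begin{equation}\label{hopf}
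U_T+6UU_X=0,\qquad U(X,0)=U_0(X)=4\int\eta f_0\,\dd\eta .
\end{equation}
The integrated variance of the initial gas is $D=\frac{16}{3}\iint\eta^3f_0\,\dd\eta\,\dd X-\int U_0^2\,\dd X$.

\medskip
\noindent{\bf Theorem 1.} {\it (a) Let $N\to\infty$ with $N\epsilon\to\infty$. Then for every $T>0$,
\begin{equation}\label{field}
u(NX,NT)\to U(X,T)\quad\text{in }L^2(\dd X).
\end{equation}
For all bounded intervals $A\subset(0,\infty)$ and $I\subset\mathbb R$, $F_N(A\times I;T)$ converges to the integral over $A\times I$ of the genus-zero condensate DOS
\begin{equation}\label{weyl}
f(\eta;X,T)=\frac{\eta}{\pi\sqrt{U(X,T)-\eta^2}},\qquad 0<\eta<\sqrt{U(X,T)} .
\end{equation}
For every $a>0$, the number $N_a(t)$ of eigenvalues with $\eta_k>a$ satisfies
\begin{equation}\label{count}
\frac{N_a(NT)}{N}\to\frac1\pi\int\big(U(X,T)-a^2\big)_+^{1/2}\,\dd X .
\end{equation}
(b) For all $N$, $\epsilon$ and $t$, with absent eigenvalues counted as zero,
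\begin{equation}\label{frozen}
\frac1N\sum_{k\le 2N}|z_k(t)-z_k(0)|\le C(\eta_*)\,\epsilon t .
\end{equation}
If $D>0$ and $N\epsilon$ stays bounded along a subsequence, then (\ref{field}) fails for all small $T>0$.}
\medskip

The control parameter is therefore $N\epsilon$. When it is large, the gas forgets everything about $f_0$ except the mean field $U_0$. When it tends to zero, the spectrum is frozen on hydrodynamic times. The experiment of Ref.~\cite{Fache} has $N\epsilon=20$, and the simulation with weaker diffusion in that paper has $N\epsilon=0.4$.

The proof of (\ref{field}) uses the soliton structure only to bound the initial data. With $\delta=N^{-2}$ and $\nu=\epsilon/N$ we have $\delta/\nu=1/(N\epsilon)$. It thus gives convergence of KdVB solutions to the entropy solution throughout $\nu^2\le\delta\ll\nu$, for general data that need only converge weakly. To our knowledge the Cauchy problem was open in this range.

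We now count the new solitons, for $U_0$ of compact support. Letting $a\to0$ in Eq.~(\ref{count}), the number of solitons divided by $N$ is
\begin{equation}\label{number}
\mathcal N(T)=\frac1\pi\int\sqrt{U(X,T)}\,\dd X .
\end{equation}
It first jumps from $1$ to $\pi^{-1}\int\sqrt{U_0}\,\dd X$, as the initial oscillations are erased. After that it never decreases. If $U$ is piecewise smooth, solitons are created only at its shocks, at the rate
\begin{equation}\label{rate}
\frac{\dd\mathcal N}{\dd T}=\frac1\pi\sum_{\rm shocks}(\lambda_--\lambda_+)^3 ,
\end{equation}
where $\lambda_\pm=\sqrt{U_\pm}$ are the spectral edges on the right and on the left. This is also the number created per unit of the original time $t$. Diffusion is needed for the effect, but its strength drops out. At late times $\mathcal N\sim(4/\pi)(M^3T/27)^{1/4}$, with $M=\int U_0\,\dd X$.

For a rough comparison, take the edge $\lambda_-=0.533$ fitted in Ref.~\cite{Fache} and $\lambda_+=0$. Equation~(\ref{rate}) then gives about $20$ new solitons by $t=420$, against $25$ observed. This is only a consistency check, since that edge was fitted behind the front and we have left out the initial jump.

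We turn to the threshold regime, where $x$ and $t$ are of order $1/\epsilon$ and the condensation is resolved in time. An eigenvalue moves at the rate $\dot z_k=\epsilon\int u_{xx}\psi_k^2\,\dd x$. A kinetic theory therefore needs the average $\av{u_{xx}g}$, where $g(x;z)$ is the diagonal of the resolvent $(z-L)^{-1}$. This average can be expressed through conserved densities and currents alone, provided we also use the fifth-order KdV flow
\begin{equation}\label{kdv5}
u_\tau+(u_{xxxx}+10uu_{xx}+5u_x^2+10u^3)_x=0 .
\end{equation}
Set $B_3=4z+2u$ and $B_5=16z^2+8zu+6u^2+2u_{xx}$. The Floquet exponents in $x$, $t$ and $\tau$ \cite{JM,FFM} are
\begin{equation}\label{floquet}
p=\Big\langle\frac1{2g}\Big\rangle,\qquad q=\Big\langle\frac{B_3}{2g}\Big\rangle,\qquad r=\Big\langle\frac{B_5}{2g}\Big\rangle .
\end{equation}

\medskip
\noindent{\bf Theorem 2.} {\it Let $u(x,t,\tau)$ be a real random field that solves KdV and Eq.~(\ref{kdv5}) and is stationary in all three variables. Assume that $u$ and each of its derivatives have a deterministic bound, and that the spatial means of $u$ and $u^2$ are not random. Then, for large real $z$ and by continuation for nonreal $z$,
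\begin{equation}\label{closure}
\av{u_{xx}g}=\Big(\frac{4z}{3}+\frac{\av u}{6}\Big)q_z-\frac{3}{20}\,r_z-\Big(4z^2+\frac{\av{u^2}}{2}\Big)p_z .
\end{equation}}

\noindent The hypotheses hold for finite-gap solutions with uniformly distributed phases. The average in Eq.~(\ref{closure}) is the source term of perturbed Whitham theory \cite{FM}. The new point is that its expression does not involve the genus, so it survives the thermodynamic limit.

In that limit the edge $\beta(x,t)$ of the continuous spectrum must be allowed to move. We therefore consider a gas on a background $\beta$ (see Ref.~\cite{CEH} for gases on a mean field without dissipation), and from now on write $z=\beta+\eta^2$. Let $f(\eta)$ be its DOS, taken to vanish near $\eta=0$, and let $n=f/(2\eta)$ be the density per unit $z$. The effective velocities $s_3$ and $s_5$ solve the usual equation of state \cite{El}, with bare values $s_3^0=4\eta^2$ and $s_5^0=16\eta^4$:
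\begin{equation}\label{eos}
s_j(\eta)=s_j^0(\eta)+\frac1\eta\int\ln\Big|\frac{\eta+\mu}{\eta-\mu}\Big|\,f(\mu)\,[s_j(\eta)-s_j(\mu)]\,\dd\mu .
\end{equation}
With $s=s_3+6\beta$, $m_1=4\int\eta f\,\dd\eta$ and $m_2=\frac{16}3\int\eta^3f\,\dd\eta$, we obtain the closed system
\begin{gather}
n_t+(sn)_x+(wn)_z=0,\qquad \beta_t+s(0)\,\beta_x=w(0),\label{kinetic}\\
w(\eta)=\epsilon\Big[\Big(\frac{4\eta^2}{3}+\frac{m_1}{6}\Big)s_3-\frac{3}{20}s_5-4\eta^4-\frac{m_2}{2}\Big].\label{drift}
\end{gather}
Here $\partial_t$ and $\partial_x$ act at fixed $z$, and $s(0)$, $w(0)$ are the values at $\eta=0$. Diffusion acts as a drift in the spectrum, computed from the same kernel as the velocity. For $f\to0$ we recover the one-soliton law $\dot\eta=-8\epsilon\eta^3/15$ \cite{KM}.

The second of Eqs.~(\ref{kinetic}) describes soliton creation. Once $\beta>0$, the band $0<z<\beta$ is counted as discrete spectrum in a localized wavefield. It contains
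\begin{equation}\label{new}
\frac1\pi\Big[\sqrt\beta-2\int f(\mu)\arctan\frac{\sqrt\beta}{\mu}\,\dd\mu\Big]
\end{equation}
states per unit length, and its Lyapunov exponent is zero. The new solitons are thus born as a condensate. In a dilute uniform gas that starts from $\beta=0$, we find $\beta\simeq2\epsilon m_2t/5$ at early times, so their number grows like $\sqrt{\epsilon t}$.

The original solitons condense as well. Their distance from a condensate is measured by the spectral scaling function $\sigma\ge0$, defined by $\sigma f=\eta-\int\ln|\frac{\eta+\mu}{\eta-\mu}|f(\mu)\,\dd\mu$, which vanishes for a condensate \cite{Congy}. Without diffusion, $\sigma$ is a Riemann invariant. With diffusion we find the $H$-theorem
\begin{equation}\label{H}
(\partial_t+s\,\partial_x+w\,\partial_z)\ln(\eta\sigma)=-8\epsilon K,\qquad K=\eta^2-\frac{s_3}{6}\ge0 .
\end{equation}
The rate $K$ is the mean of $\int\psi_x^2\,\dd x$ over the eigenfunctions at $z$. Hence $\eta\sigma$ decays along every characteristic. This suggests a reading of the two-band DOS found in Ref.~\cite{Fache} at $N\epsilon=0.4$: the lower band is newly created, and the upper one consists of original solitons whose $\sigma$ has decayed.

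In summary, a KdV soliton gas with $N\epsilon\to\infty$ always becomes a condensate, whose profile and soliton number follow from the Hopf equation. At the threshold, its evolution is described by Eqs.~(\ref{eos})--(\ref{drift}). A rigorous derivation of these equations remains open, as it does for $\epsilon=0$. The cubic law (\ref{rate}) could be tested in a transmission line by launching steps of different heights.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\bf Supplemental Material}\end{center}

Sections I--III prove Theorem 1 and its consequences. Section IV proves Theorem 2, and Sec.~V derives the kinetic equation. In Secs.~I and II, $C$ is independent of $N$ and $\epsilon$.

\section{Estimates uniform in the number of solitons and in the diffusion}

Equation~(\ref{kdvb}) has a global solution, continuous in time in every Sobolev space $H^s$ \cite{ABS}. This justifies the integrations by parts below. Define
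\[
Q=\int u^2\,\dd x,\qquad H_\theta=\int(u_{xx}^2-10\theta\,uu_x^2+5u^4)\,\dd x .
\]
Both $Q$ and $H=H_1$ are KdV invariants. The idea of drawing an $L^4$ bound from a KdV invariant goes back to Ref.~\cite{Schonbek}. For an $N$-soliton profile, $Q=\frac{16}3\sum\eta_k^3$ and $H=\frac{256}7\sum\eta_k^7$, so both are initially at most $CN$. We also use the known bound $0\le u(x,0)\le2\eta_*^2$ \cite{Lundina}.

Along the heat flow $u_t=u_{xx}$,
\begin{equation}\label{heat}
\frac{\dd H_\theta}{\dd t}=-2\int\big(u_{xxx}^2+10\theta\,uu_xu_{xxx}+30u^2u_x^2\big)\,\dd x .
\end{equation}
The integrand is nonnegative when $25\theta^2\le30$, which holds for $\theta=12/11$. The heat flow tends to zero in $H^2$, so $H_{12/11}\ge0$ for every $u$. Therefore
\begin{equation}\label{coercive}
H=\tfrac{11}{12}H_{12/11}+\tfrac1{12}\int(u_{xx}^2+5u^4)\,\dd x\ \ge\ \tfrac1{12}\int(u_{xx}^2+5u^4)\,\dd x .
\end{equation}

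For $\theta=1$ the integrand in Eq.~(\ref{heat}) is at least $u_{xxx}^2/6$. Along the KdVB flow we thus have
\[
\dot Q=-2\epsilon\int u_x^2\,\dd x,\qquad \dot H\le-\frac\epsilon3\int u_{xxx}^2\,\dd x .
\]
Together with Eq.~(\ref{coercive}) and interpolation, this gives
\begin{equation}\label{bounds}
\sup_t\int(u^2+u_x^2+u_{xx}^2+u^4)\,\dd x\le CN,\qquad
\epsilon\int_0^\infty\!\!\int(u_x^2+u_{xx}^2)\,\dd x\,\dd t\le CN .
\end{equation}

\section{Convergence of the wavefield to the entropy solution}

We prove (\ref{field}), assuming $N\epsilon\to\infty$. Put $v(X,T)=u(NX,NT)$, and evaluate $u_x$ and $u_{xx}$ at $(NX,NT)$. Norms are taken on a strip $S=\mathbb R\times(0,T_0)$ with measure $\dd X\,\dd T$, unless stated otherwise.

The reconstruction formula gives $v(X,0)\,\dd X=4\int\eta\,F_N(\dd\eta\,\dd X;0)$, with the integral taken over $\eta$. Hence $v(\cdot,0)$ converges weakly to $U_0$, with no mass escaping to infinity. Since $0\le v(\cdot,0)\le2\eta_*^2$, we have $U_0\in L^1\cap L^\infty$, and $\int_{|X|>R}v^2(X,0)\,\dd X\to0$ as $R\to\infty$, uniformly in $N$.

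{\it Balance laws.} Equation~(\ref{kdvb}) implies
\begin{equation}\label{laws}
v_T+(3v^2+r_1)_X=0,\qquad (v^2)_T+(4v^3+r_2)_X=-d,
\end{equation}
where
\[
r_1=u_{xx}-\epsilon u_x,\qquad r_2=2uu_{xx}-u_x^2-2\epsilon uu_x,\qquad d=2N\epsilon u_x^2\ge0 .
\]
By Eq.~(\ref{bounds}), $v$ is bounded in $L^2\cap L^4$, $d$ is bounded in $L^1$, and
\begin{equation}\label{small}
\|u_x\|_2^2+\|u_{xx}\|_2^2\le\frac{C}{N\epsilon}\to0 .
\end{equation}
Integrating $\int|u_x|^{8/3}\dd x=-\frac53\int u|u_x|^{2/3}u_{xx}\,\dd x$ in time and using H\"older's inequality gives $\|u_x^2\|_{4/3}\le\frac53\|v\|_4\|u_{xx}\|_2$. It follows that
\begin{equation}\label{rem}
r_1\to0\ \text{ in }L^2,\qquad r_2\to0\ \text{ in }L^{4/3}.
\end{equation}

{\it Compactness.} We use only the two laws (\ref{laws}), in a form of Tartar's div--curl argument \cite{Tartar}. Their dispersive terms are exact derivatives. This avoids the products $u_xu_{xx}$ generated by general entropies, which lead to the restriction $\delta=O(\nu^2)$.

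Define $W_N$ by $\partial_XW_N=v$, $\partial_TW_N=-3v^2-r_1$ and $W_N(0,0)=0$. By Eq.~(\ref{bounds}), both derivatives are bounded in $L^2(\dd X)$ uniformly in $T$. Averaging over an $X$-interval of length $|T-T'|$ then shows that
\[
|W_N(X,T)-W_N(X',T')|\le C\big(|X-X'|^{1/2}+|T-T'|^{1/2}\big).
\]
Along a subsequence, $W_N\to W$ locally uniformly, $v\rightharpoonup\bar v$ in $L^4$, and $v^2\rightharpoonup V$ in $L^2$. The limit satisfies $W_X=\bar v$ and $W_T=-3V$.

Let $\varphi\ge0$ be smooth with compact support in $S$. Testing the second law with $\varphi\,(W_N-W)$ gives
\[
\iint\varphi\big[v^2(3V-3v^2-r_1)+(4v^3+r_2)(v-\bar v)\big]
=\iint(W_N-W)\big[\varphi d-\varphi_Tv^2-\varphi_X(4v^3+r_2)\big].
\]
The right side tends to zero, because its bracket is bounded in $L^1$ and has fixed compact support. On the left, the terms containing $r_1$ and $r_2$ tend to zero by Eq.~(\ref{rem}). Hence $\iint\varphi\,(v^4-4v^3\bar v+3v^2V)\to0$. Subtracting this from $\iint\varphi\,(v-\bar v)^4$ and passing to weak limits,
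\begin{equation}\label{quartic}
\lim\iint\varphi\,(v-\bar v)^4=\lim\iint\varphi\,(6v^2\bar v^2-3v^2V-4v\bar v^3+\bar v^4)=-3\iint\varphi\,(V-\bar v^2)^2 .
\end{equation}
The first expression is nonnegative and the last is nonpositive. Therefore $v\to\bar v$ in $L^4_{\rm loc}(S)$ and $V=\bar v^2$.

{\it Identification of the limit.} Passing to the limit in Eq.~(\ref{laws}) gives
\[
\bar v_T+(3\bar v^2)_X=0,\qquad(\bar v^2)_T+(4\bar v^3)_X\le0
\]
in the sense of distributions. We now use two published results, stated in our normalization.

(i) If $\bar v\in L^4_{\rm loc}$ satisfies these two relations on an open set, then a function $W$ with $W_X=\bar v$ and $W_T=-3\bar v^2$ is a viscosity solution of $W_T+3W_X^2=0$ there \cite{DOW}.

(ii) A viscosity solution of this equation that is uniformly continuous on $\mathbb R\times[0,T_0]$ is determined by its initial values \cite{Ishii}.

Our $W$ is uniformly continuous, and $W(X,0)=\int_0^XU_0$. It is therefore the Hopf--Lax function $\min_Y[W(Y,0)+(X-Y)^2/(12T)]$, whose $X$-derivative is $U$. So $\bar v=U$, and the whole sequence converges.

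{\it Convergence at each time.} The flux $4v^3+r_2$ is bounded in $L^1(\dd X)$ uniformly in $T$. Testing the second law with a cutoff gives
\[
\int_{|X|>2R}v^2(X,T)\,\dd X\le\int_{|X|>R}v^2(X,0)\,\dd X+\frac{CT}{R}.
\]
Consequently $v\to U$ in $L^2(S)$. The functions $T\mapsto\|v(\cdot,T)\|_{L^2(\dd X)}$ are nonincreasing, and they converge in $L^2(0,T_0)$ to the continuous function $\|U(\cdot,T)\|_{L^2(\dd X)}$. They therefore converge at every $T\in(0,T_0)$. Also $v(\cdot,T)\rightharpoonup U(\cdot,T)$, because $W_N\to W$. Weak convergence together with convergence of the norms proves (\ref{field}).

This argument applies to any real $N\to\infty$ and any data in $\bigcap_sH^s$ such that $Q+H=O(N)$, $v(\cdot,0)\rightharpoonup U_0\in L^1\cap L^\infty$, and $v^2(\cdot,0)$ has uniformly small tails.

\section{Density of states and number of solitons}

{\it Local DOS.} Fix $T>0$ and a nonreal $z$, and let $G$ be the kernel of $(z-L)^{-1}$. At $x=NX$ we compare $u$ with the constant $c=U(X,T)\in[0,2\eta_*^2]$. With $\kappa=\sqrt{z-c}$, ${\rm Re}\,\kappa\ge\kappa_0>0$ and $g_0=1/(2\kappa)$, the resolvent identity reads
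\[
g(x)-g_0=g_0\int e^{-\kappa|x-y|}\,[u(y)-c]\,G(y,x)\,\dd y .
\]
Since $\int|G(y,x)|^2\dd y=|{\rm Im}\,g(x)/{\rm Im}\,z|$, we get $|g-g_0|\le\alpha|g|^{1/2}$, where
\[
\alpha^2(X)=C(z)\int e^{-2\kappa_0|y|}\,|v(X+y/N,T)-U(X,T)|^2\,\dd y .
\]
It follows that $|g-g_0|\le2\alpha|g_0|^{1/2}+\alpha^2$. By (\ref{field}) and the continuity of translations in $L^2$, $\int\alpha^2\dd X\to0$. Hence $\int_Ig(NX)\,\dd X\to\int_Ig_0\,\dd X$ for every bounded interval $I$.

The left side is the Stieltjes transform of the local spectral measure of $L$, integrated over $I$. On the positive half-line this measure is $F_N(\cdot\times I;T)$ in the variable $z=\eta^2$. The right side is the transform of the density $\int_I[2\pi\sqrt{U-z}]^{-1}\dd X$, taken where $z<U$. Convergence of the transforms implies vague convergence of the measures. The limit has no atoms, so the masses of bounded intervals converge. Setting $z=\eta^2$ gives Eq.~(\ref{weyl}).

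{\it Total number.} The lower bound in Eq.~(\ref{count}) follows from the local result, because $N_a/N\ge F_N((a,b)\times I;T)$. For the upper bound, take $Y\in C_c^\infty(\mathbb R)$ and $0<\theta<\min(1,a^2)$, and split
\[
L=\big[(1-\theta)\partial_x^2+Y(x/N)\big]+\big[\theta\partial_x^2+u-Y(x/N)\big].
\]
By the min--max principle, $N_a$ is at most the number of eigenvalues of the first operator above $a^2-\theta$, plus that of the second above $\theta$. The first number is given by Weyl's semiclassical law \cite{RS}. The second is bounded by the Lieb--Thirring inequality $\sum z_k^{3/2}\le\frac3{16}\int Z_+^2\,\dd x$ for $\partial_x^2+Z$ \cite{LT}. Thus
\[
\limsup\frac{N_a}{N}\le\frac{1}{\pi\sqrt{1-\theta}}\int(Y-a^2+\theta)_+^{1/2}\,\dd X+\frac{3}{16\theta^2}\int(U-Y)^2\,\dd X .
\]
For $b>0$ we have $(Y-b)_+^{1/2}\le b^{-3/2}Y^2$, so the first integral is continuous in $Y\in L^2$. Letting $Y\to U$ and then $\theta\to0$ completes part (a).

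{\it Proof of part (b).} Each $z_k(t)$ is a min--max value, hence locally Lipschitz in $t$. Where it is positive, $\dot z_k=\epsilon\int u_{xx}\psi_k^2\,\dd x$. Put $\varrho=\sum_{k\le2N}\psi_k^2$, and take norms in $\dd x$. The kinetic form of the Lieb--Thirring inequality \cite{LT} and the eigenvalue equation give
\[
\int\varrho^3\le C\sum_{k\le2N}\int(\partial_x\psi_k)^2\le C\int u\varrho\le C\|u\|_2\|\varrho\|_2 .
\]
Since $\|\varrho\|_2^4\le\int\varrho\int\varrho^3$, we obtain $\|\varrho\|_2^3\le CN\|u\|_2\le CN^{3/2}$. Then $\sum_{k\le2N}|\dot z_k|\le\epsilon\|u_{xx}\|_2\|\varrho\|_2\le C\epsilon N$, which is Eq.~(\ref{frozen}).

Next, Eq.~(\ref{bounds}) gives $|\dot Q|\le C\epsilon N$. Since $\int U^2\dd X$ does not increase,
\[
\int v^2(X,T)\,\dd X-\int U^2(X,T)\,\dd X\ge D-CN\epsilon T-o(1).
\]
If $D>0$ and $N\epsilon$ is bounded, this contradicts (\ref{field}) for small $T$. Theorem 1 is proved.

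{\it Growth of $\mathcal N$.} For an entropy solution, $\int(U-c)_+\dd X$ is nonincreasing and $\int U\dd X$ is constant. So $\int\min(U,c)\,\dd X$ is nondecreasing. The same is true of $\mathcal N$, because $\sqrt U=\frac14\int_0^\infty\min(U,c)\,c^{-3/2}\dd c$.

Where $U$ is smooth, $(\sqrt U)_T+(2U^{3/2})_X=0$. A shock moves at speed $3(\lambda_-^2+\lambda_+^2)$, so its contribution to $\pi\,\dd\mathcal N/\dd T$ is
\[
3(\lambda_-^2+\lambda_+^2)(\lambda_--\lambda_+)-2(\lambda_-^3-\lambda_+^3)=(\lambda_--\lambda_+)^3 .
\]

As $T\to\infty$, $U$ approaches in $L^1$ the triangle $X/(6T)$ on $0<X<\sqrt{12MT}$, and its support has width $O(\sqrt T)$ \cite{Lax}. Using $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$ and the Cauchy--Schwarz inequality, we may replace $U$ by this triangle in Eq.~(\ref{number}) with an error $o(T^{1/4})$. This gives the late-time law.

\section{Averages of the resolvent in a stationary wavefield}

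Take $z$ real and large, so that $g$, $1/g$ and their derivatives are bounded. Put $P=1/(2g)$ and $m=g_x/(2g)$. We use the classical relations \cite{JM,FFM}
\begin{equation}\label{classical}
m_x+m^2+P^2=z-u,\qquad \dot g=B_xg-Bg_x .
\end{equation}
The dot means $\partial_t$ for $B=B_3$ and $\partial_\tau$ for $B=B_5$. The first relation implies
\begin{equation}\label{aux}
P_z=g-(gm_z)_x,\qquad P-g_xm=2(z-u)g-g_{xx}.
\end{equation}
The second gives $\dot m=(B_x/2-Bm)_x$, and hence
\[
(gm_z)^{\displaystyle\cdot}=-B\,(gm_z)_x+g\,(B_{xz}/2-B_zm)_x .
\]
The left side has zero average by stationarity. Using Eq.~(\ref{aux}) and integrating by parts under the average, we find
\[
\av{BP_z}=\av{Bg-gB_{xxz}/2-B_zg_xm}.
\]
Adding $\av{B_zP}$ and using Eq.~(\ref{aux}) again,
\begin{equation}\label{currents}
\partial_z\av{BP}=\big\langle\big[B+2(z-u)B_z-\tfrac32B_{xxz}\big]\,g\big\rangle .
\end{equation}
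Write $a_j=\av{u^jg}$ and $b=\av{u_{xx}g}$. Equations~(\ref{aux}) and (\ref{currents}) give
\begin{equation}\label{three}
p_z=a_0,\qquad q_z=12za_0-6a_1,\qquad r_z=80z^2a_0-40za_1-10a_2-10b .
\end{equation}

One more relation is needed. Equation~(\ref{classical}) implies $g_{xxx}+4(u-z)g_x+2u_xg=0$. Along the KdV flow we therefore have two conservation laws,
\[
u_t+E_x=0,\quad E=3u^2+u_{xx};\qquad g_t+J_x=0,\quad J=(12z-6u)g-2g_{xx}.
\]
The second is the resolvent form of the law for squared eigenfunctions \cite{GGKM,BCSR}, and $\av J=q_z$.

Let $\tilde u=u-\av u$ and $\tilde E=E-\av E$. By hypothesis, both have zero spatial mean almost surely. For $h>0$, the field $\Phi=-\partial_x(h-\partial_x^2)^{-1}\tilde u$ is bounded and stationary. By the spectral theorem for translations in $x$, $\Phi_x\to\tilde u$ and $\Phi_t\to-\tilde E$ in mean square as $h\to0$. Stationarity gives
\[
0=\av{(\Phi g)_t+(\Phi J)_x}=\av{g\Phi_t+J\Phi_x}.
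\]
In the limit, $\av{g\tilde E}=\av{J\tilde u}$, that is,
\begin{equation}\label{fourth}
9a_2+3b-12za_1=3\av{u^2}\,p_z-\av u\,q_z .
\end{equation}
Eliminating $a_0$, $a_1$ and $a_2$ from Eqs.~(\ref{three}) and (\ref{fourth}) yields
\[
6b=(8z+\av u)\,q_z-\tfrac9{10}r_z-(24z^2+3\av{u^2})\,p_z .
\]
This is Eq.~(\ref{closure}). All terms continue analytically to nonreal $z$, so Theorem 2 is proved.

\section{Derivation of the dissipative kinetic equation}

This section rests on the two standard assumptions of SG theory \cite{El,Congy}. First, averages are given to leading order by a stationary ensemble whose parameters vary on the scale $1/\epsilon$. Second, that ensemble is the thermodynamic limit of finite-gap ensembles with uniform phases.

Along the KdVB flow one has exactly
\[
g_t+J_x=\epsilon\int G(x,y)^2u_{yy}\,\dd y .
\]
We average this equation and use $\int G(x,y)^2\dd x=-g_z(y)$. We then integrate in $z$ from $+\infty$, where $p-z^{1/2}$, $q-4z^{3/2}$ and $b$ vanish. The result is
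\begin{equation}\label{balance}
p_t+q_x+\epsilon b=0,
\end{equation}
with $b$ given by Eq.~(\ref{closure}).

Now put $\kappa=\sqrt{z-\beta}$. In the thermodynamic limit the exponents are
\begin{equation}\label{pqr}
\begin{pmatrix}p\\q\\r\end{pmatrix}=\kappa\begin{pmatrix}1\\4\kappa^2+6\beta\\16\kappa^4+40\beta\kappa^2+30\beta^2\end{pmatrix}
+\int\ln\frac{\kappa-\mu}{\kappa+\mu}\begin{pmatrix}1\\s\\\hat s\end{pmatrix}f(\mu)\,\dd\mu ,
\end{equation}
where $s=s_3+6\beta$ and $\hat s=s_5+10\beta s_3+30\beta^2$. The three exponents share the same normalization and differ only in their growth at infinity, which is why one kernel determines both velocities. On the upper side of the support of $f$, Eq.~(\ref{eos}) gives
\[
{\rm Im}\,(p_z,q_z,r_z)=-\pi n\,(1,s,\hat s),\qquad {\rm Re}\,(p,q,r)=\gamma\,(1,s,\hat s),
\]
where $\gamma=\sigma f$ is the Lyapunov exponent. The moments are $\av u=\beta+m_1$ and $\av{u^2}=\beta^2+2\beta m_1+m_2$.

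{\it Transport.} The imaginary part of Eq.~(\ref{balance}), differentiated in $z$, is $n_t+(sn)_x+(wn)_z=0$ with
\begin{equation}\label{wlab}
w=\epsilon\Big[\Big(\frac{4z}3+\frac{\av u}6\Big)s-\frac3{20}\hat s-4z^2-\frac{\av{u^2}}2\Big].
\end{equation}
When we substitute $z=\beta+\eta^2$, all terms containing $\beta$ cancel, leaving Eq.~(\ref{drift}).

{\it Motion of the edge.} Near $\kappa=0$, Eqs.~(\ref{pqr}) and (\ref{eos}) give
\[
(p,q,r)={\rm const}+\kappa\,p_1\,\big(1,s(0),\hat s(0)\big)+O(\kappa^3),\qquad p_1=1-2\int\frac f\mu\,\dd\mu .
\]
At a regular edge $p_1\neq0$. The coefficient of $1/\kappa$ in Eq.~(\ref{balance}) must vanish, which gives $\beta_t+s(0)\beta_x=w(0)$. For $z<\beta$, the functions $p$, $q$, $r$ and $b$ are purely imaginary, so no Lyapunov exponent is generated there at this order. The number of states in $0<z<\beta$ is $\pi^{-1}{\rm Im}\,p(0+i0)-\int f\,\dd\mu$, which is Eq.~(\ref{new}).

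{\it $H$-theorem.} Equations~(\ref{closure}) and (\ref{wlab}) give $\epsilon\,{\rm Re}\,b=(w\gamma)_z+8\epsilon(z-s/6)\gamma$. The real part of Eq.~(\ref{balance}) is therefore
\[
\gamma_t+(s\gamma)_x+(w\gamma)_z=-8\epsilon K\gamma,\qquad K=z-\frac s6=\eta^2-\frac{s_3}6 .
\]
Combining this with the equation for $n$ and using $\gamma/n=2\eta\sigma$, we obtain Eq.~(\ref{H}).

To find the sign of $K$, let $\rho(x,y;z)$ be the positive semidefinite spectral density kernel of $L$. The expression for $q_z$ in Eq.~(\ref{three}) gives $nK=\av{(u-z)\rho(x,x)}$. By the eigenvalue equation and stationarity, this equals $\av{\partial_x\partial_y\rho|_{y=x}}\ge0$.

{\it Checks.} In a uniform gas, Eqs.~(\ref{kinetic}) give $\dd\av u/\dd t=p_1w(0)+2\int fw\,\dd\eta/\eta$. Equation~(\ref{eos}) at $\eta=0$ reads $p_1s_j(0)=-2\int fs_j\,\dd\mu/\mu$. The symmetry of its kernel also gives $\int\eta fs_3\,\dd\eta=4\int\eta^3f\,\dd\eta$. Hence
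\[
\frac{\dd\av u}{\dd t}=\epsilon\Big(-\frac83+\frac{32}3-8\Big)\int\eta^3f\,\dd\eta=0 ,
\]
so mass is conserved at every density. In a dilute gas, $w\simeq-\frac{16}{15}\epsilon\eta^4$ on the support of $f$, while $s_5(0)\simeq-6m_2$ and $w(0)\simeq\frac25\epsilon m_2$. The rise of the background thus takes up exactly the mass lost by the solitons. It is the collective form of the shelf behind a damped soliton \cite{KN}.

\end{document}
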